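\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Non-arithmeticity by a dimension count]{Non-arithmeticity of Teichm\"uller length spectra by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Choi and Kim: the Teichm\"uller translation lengths of the pseudo-Anosov elements of a non-elementary subgroup of a mapping class group generate a dense subgroup of $\Rb$. If they did not, infinitely many measured laminations would be affinely independent in the weight space of a single train track.
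\end{abstract}

\maketitle

\section{Introduction}

Fix a connected orientable surface $S$ of finite type with $\chi(S)<0$. Its mapping class group $\Mod(S)$ acts on Teichm\"uller space by isometries of the Teichm\"uller metric. A pseudo-Anosov element $g$ with stretch factor $\la_g>1$ has translation length
$$
\len(g)=\log\la_g
$$
for this action \cite{Bers}. The \emph{Teichm\"uller length spectrum} of a subgroup $\Ga<\Mod(S)$ is the set
$$
\len(\Ga):=\{\len(g): g\in\Ga \text{ is pseudo-Anosov}\},
$$
and it is \emph{non-arithmetic} if it generates a dense additive subgroup of $\Rb$. The group $\Ga$ is \emph{non-elementary} if it has two pseudo-Anosov elements that are \emph{independent}, meaning that they share no fixed point in the Thurston boundary. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Choi--Kim \cite{CK}]\label{thm:main}
Every non-elementary subgroup $\Ga<\Mod(S)$ has non-arithmetic Teichm\"uller length spectrum.
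\end{theorem}

Cyclic groups show that the hypothesis cannot be dropped. The conclusion is a standing assumption in results on mixing, counting and horospherical dynamics; see \cite{Dalbo00, Roblin} for negative curvature and \cite{GM, CKmeasures} for subgroups of $\Mod(S)$.

For non-elementary discrete groups acting on $\operatorname{CAT}(-1)$ spaces, the analogous statement holds for surfaces (Dal'bo \cite{Dalbo99}), for rank-one symmetric spaces (I.~Kim \cite{Kim}), when the limit set has a non-trivial connected component (Bourdon \cite{Bourdon}), and in the presence of a parabolic element (Dal'bo--Peign\'e \cite{DP}). Benoist \cite{Benoist} treated Zariski dense subgroups in higher rank.

\subsection{On the proof}
Choi and Kim use cross-ratios and the structure of the limit set of $\Ga$ to turn arithmeticity into an exact formula for $i(z,g^{-2n}z)$, valid for large $n$. They then carry this formula back to $n=0$, where it conflicts with convexity. That step requires a train track chart on which a power of $g$ acts linearly, the piecewise-linear changes of charts, and the Cayley--Hamilton theorem on a tensor product indexed by the linear pieces.

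We replace that step by a dimension count. Arithmeticity produces a sequence of measured laminations $x_1,x_2,\dots$ with
$$
i(x_m,x_n)=c_m>0 \quad\text{whenever } m<n.
$$
After passing to a subsequence, all the $x_n$ lie on one train track. In its coordinates, $i(x_m,\cdot)$ is convex, equals $c_m$ on the convex hull of the later terms, and vanishes at $x_m$. So no term lies in the affine span of the later ones, which is impossible in finite dimension.

No mapping class acts on this track, and the count (Proposition~\ref{prop:key}) involves no group at all. Invariant train tracks, changes of charts and linear recurrences are therefore not needed. The reduction to it is also shorter, and uses neither cross-ratios nor limit sets. We quote only the textbook facts recalled in Sections~\ref{sec:ML} and~\ref{sec:tracks}.

\begin{remark}
Two ideas are taken from \cite{CK}: obtaining intersection numbers as limits of ratios of stretch factors \cite[Proposition 2.3]{CK}, and playing convexity against $i(z,z)=0$ \cite[Lemma 2.4]{CK}. Both parts of Lemma~\ref{lem:track} are known in essence. The convexity is due to Mirzakhani \cite[Theorem A.1]{Mirzakhani}, and for the linearity see \cite{Papadopoulos} and \cite[Section 3.4]{PH}. We include the usual short arguments for both. What is new is to test against every $x_m$ instead of one fixed lamination, so that finite dimensionality does the work of the dynamics. An earlier linear-algebraic approach, in Gekhtman's thesis and an early version of \cite{GM}, contains an error according to \cite[Remark 1.3]{CK}.
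\end{remark}

\section{Proof of the non-arithmeticity}

\subsection{Measured laminations and pseudo-Anosov mapping classes}\label{sec:ML}

The facts in this subsection can be found in \cite{FLP, CB, PH, Thurston}. Give $S$ a complete hyperbolic metric of finite area. Let $\ML$ be the space of compactly supported measured geodesic laminations, including $0$, and write $|x|$ for the support of $x\in\ML$. The projectivization of $\ML$ is compact, and weighted simple closed curves are dense in $\ML$. The intersection number $i:\ML\times\ML\to\Rb_{\ge0}$ is continuous, symmetric, $\Mod(S)$-invariant and homogeneous in each variable. It vanishes when the two supports lie in a common geodesic lamination; in particular $i(x,x)=0$.

By the Nielsen--Thurston classification, if a mapping class is not pseudo-Anosov, then some essential simple closed curve has a finite orbit under it. A pseudo-Anosov $g$ has non-zero laminations $g^+,g^-\in\ML$, on distinct rays and with minimal supports (every leaf is dense), such that
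$$
g\cdot g^\pm=\la_g^{\pm1}g^\pm,
\qquad\text{and}\qquad
i(x,g^\pm)=0 \iff x\in\Rb_{\ge0}\,g^\pm .
$$
We always normalize so that $i(g^+,g^-)=1$. Invariance of $i$ gives
\begin{equation}\label{eq:scale}
i(gx,g^-)=\la_g\, i(x,g^-), \qquad i(gx,g^+)=\la_g^{-1}\, i(x,g^+).
\end{equation}
If $g$ and $h$ are independent, the four numbers $i(g^\pm,h^\pm)$ are positive.

\subsection{Stretch factors and intersection numbers}

The next lemma is a variant of \cite[Lemma 2.2 and Proposition 2.3]{CK}. We prove it directly from \eqref{eq:scale}.

\begin{lemma}\label{lem:stretch}
Let $g\in\Mod(S)$ be pseudo-Anosov.
\begin{enumerate}
\item For every $x\in\ML$, we have $\la_g^{-n}g^nx\to i(x,g^-)\,g^+$ as $n\to\infty$.
\item If $k\in\Mod(S)$ and $i(kg^+,g^-)>0$, then $g^nk$ is pseudo-Anosov for all large $n$, and $\la_{g^nk}/\la_g^n\to i(kg^+,g^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\|x\|:=i(x,g^+)+i(x,g^-)$ is continuous, homogeneous and positive away from $0$, so its sublevel sets are compact. Considering limit points, we see that
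\begin{equation}\label{eq:converge}
i(u_n,g^+)\to0 \ \text{ and }\ i(u_n,g^-)\to t \quad\Longrightarrow\quad u_n\to t\,g^+ .
\end{equation}
Together with \eqref{eq:scale}, this proves (1).

For (2), put $f_n:=g^nk$ and choose $u_n\in\ML$ with $\|u_n\|=1$ as follows. If $f_n$ is pseudo-Anosov, let $u_n$ be a multiple of $f_n^+$. Otherwise, take a finite $f_n$-orbit of curves and let $u_n$ be a multiple of a member on which $\|\cdot\|$ is largest. In both cases $\|f_n^{-1}u_n\|\le1$, and in the second case also $\|f_nu_n\|\le1$.

Since $u_n=g^nk(f_n^{-1}u_n)$, we have
$$
i(u_n,g^+)\le\la_g^{-n}\max_{\|y\|\le1} i(ky,g^+)\to0 .
$$
So $u_n\to g^+$ by \eqref{eq:converge}, and therefore
$$
\la_g^{-n}\,i(f_nu_n,g^-)=i(ku_n,g^-)\to i(kg^+,g^-)>0 .
$$
Hence $\|f_nu_n\|\to\infty$, and $f_n$ is pseudo-Anosov for large $n$. The left-hand side is then $\la_g^{-n}\la_{f_n}\,i(u_n,g^-)$, and $i(u_n,g^-)\to1$.
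\end{proof}

\subsection{Intersection numbers on train tracks}\label{sec:tracks}

We recall three standard facts; see \cite[Sections 8.5 and 8.9]{Thurston}, \cite[Theorems 1.6.5 and 1.7.12]{PH} and \cite{CEG}. Geodesic laminations are compact, and train tracks are transversely recurrent.

\smallskip
\emph{Hausdorff limits.} Suppose that $x_n\to x$ in $\ML\smallsetminus\{0\}$. Along a subsequence, the supports $|x_n|$ converge in the Hausdorff topology, together with their tangent lines, to a geodesic lamination containing $|x|$.

\smallskip
\emph{Weights.} The non-negative weights on a train track $\tau$ that satisfy the switch conditions form a rational polyhedral cone $P(\tau)$ in a finite-dimensional vector space. A continuous homogeneous injection identifies $P(\tau)$ with the set of measured laminations carried by $\tau$, and integral weights give multicurves. If $\tau$ carries a track $\sigma$, the inclusion $P(\sigma)\subset P(\tau)$ is linear.

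\smallskip
\emph{Nearly straight tracks.} For every geodesic lamination $\Lc$ and every $\ep>0$, there is a train track $\tau$ such that
\begin{enumerate}
\item[(a)] smooth paths in $\tau$ have geodesic curvature at most $\ep$;
\item[(b)] every tangent line of $\tau$ is within $\ep$ of a tangent line of $\Lc$;
\item[(c)] $\tau$ has a neighborhood $N$, foliated by ties, such that $\Lc$ lies in the interior of $N$ and is transverse to the ties.
\end{enumerate}
We call $\tau$ an \emph{$\ep$-track for $\Lc$}. As $\ep\to0$, an arc in $\mathbb H^2$ of curvature at most $\ep$ becomes uniformly $C^1$-close to its chord, and a closed path in $\tau$ satisfying (a) becomes uniformly $C^1$-close to its geodesic representative.

\smallskip
By (c) and compactness, any curve, track or lamination whose tangent lines are close enough to those of $\Lc$ also lies in $N$ transversely to the ties. So $\tau$ carries all geodesic laminations near $\Lc$, and all $\ep'$-tracks for $\Lc$ with $\ep'$ small enough.

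\begin{lemma}\label{lem:track}
Let $\tau$ be an $\ep$-track for a geodesic lamination $\Lc$.
\begin{enumerate}
\item If $\ep$ is small enough, then $i(v+v',w)\le i(v,w)+i(v',w)$ for all $v,v'\in P(\tau)$ and $w\in\ML$.
\item Suppose that no leaf of $w\in\ML$ is a leaf of $\Lc$. If $\ep$ is small enough, depending on $w$, then $i(\cdot,w)$ is linear on $P(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix one track $\tau_0$ with a neighborhood $N$ as in (c). For small $\ep$, the track $\tau$ is carried by $\tau_0$, and the geodesic representative of every curve carried by $\tau$ lies in $N$ transversely to the ties. By continuity and homogeneity, we may assume that $v,v'$ are integral and that $w$ is a simple closed curve. Draw all three as geodesics, push repeated components slightly apart, and perturb away triple points. Now resolve each crossing of $v$ with $v'$ in the way that keeps the strands transverse to the ties. Weights on $\tau_0$ add, so the resulting multicurve is $v+v'$. It meets $w$ in $i(v,w)+i(v',w)$ points.

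(2) The tangent lines of $\Lc$ and of $|w|$ form disjoint compact sets. By (b), for small $\ep$ the track $\tau$ meets the leaves of $w$ at angles bounded below independently of $\ep$. By (a), an arc of $\tau$ lifted to $\mathbb H^2$ makes a small angle with its chord, so it cannot have both endpoints on one lifted leaf of $w$. Thus curves carried by $\tau$ form no bigons with $w$. For integral $v$, it follows that $i(v,w)$ is the total $w$-measure of the closed paths in $\tau$ that make up $v$. This is a linear function of the weights, and the general case follows by continuity and homogeneity.
\end{proof}

We can now carry out the dimension count.

\begin{proposition}\label{prop:key}
Let $x_n\to x$ in $\ML$, where each $x_n$ has minimal support and $i(x_n,x)>0$. Then for some $m$, the sequence $n\mapsto i(x_m,x_n)$ is not eventually constant.
\end{proposition}

\begin{proof}
Suppose not. Then for each $m$ we have $i(x_m,x_n)=c_m:=i(x_m,x)>0$ for all large $n$. Pass to a subsequence so that $|x_n|$ converges to a geodesic lamination $\Lc\supset|x|$. No leaf of $x_m$ is a leaf of $\Lc$, since minimality would then give $|x_m|\subset\Lc$ and so $i(x_m,x)=0$.

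Fix a track $\tau$ as in Lemma~\ref{lem:track}(1). After discarding finitely many terms, all $x_n$ lie in $P(\tau)$. For each $m$, Lemma~\ref{lem:track}(2) gives a track $\tau_m$ carried by $\tau$ such that $i(\cdot,x_m)$ is linear on $P(\tau_m)$, and this cone contains $x_n$ for all large $n$. Choosing a further subsequence one term at a time, we arrange that
\begin{equation}\label{eq:triangular}
x_n\in P(\tau_m) \quad\text{and}\quad i(x_n,x_m)=c_m \qquad\text{whenever } m<n .
\end{equation}

Since $P(\tau)$ is finite-dimensional, there is a non-trivial finite relation $\sum t_nx_n=0$ with $\sum t_n=0$. Let $m$ be the first index with $t_m\ne0$, and scale so that $t_m=1$. Separating the positive and negative coefficients gives
$$
x_m+\sum_{n>m}a_nx_n=\sum_{n>m}b_nx_n, \qquad a_n,b_n\ge0, \qquad 1+\sum a_n=\sum b_n .
$$
Intersect both sides with $x_m$. Using \eqref{eq:triangular}, linearity on $P(\tau_m)$, subadditivity on $P(\tau)$, and $i(x_m,x_m)=0$, we obtain
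$$
c_m\sum b_n=i\Big(\sum b_nx_n,\;x_m\Big)=i\Big(x_m+\sum a_nx_n,\;x_m\Big)\le c_m\sum a_n .
$$
Hence $c_m\le0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $g,h\in\Ga$ be independent pseudo-Anosov elements, and suppose that $\len(\Ga)$ generates a subgroup of $\Rb$ that is not dense. This subgroup is $c\Zb$ for some $c>0$, so all stretch factors of $\Ga$ lie in the closed set
$$
D:=e^{c\Zb}\cup\{0\}.
$$
Lemma~\ref{lem:stretch}(2) shows that $i(kg^+,g^-)\in D$ for every $k\in\Ga$. Applying this to $h^{-n}kh^n$ and dividing by $\la_h^{2n}$, we get
$$
i\big(k\,\la_h^{-n}h^ng^+,\ \la_h^{-n}h^ng^-\big)\in D .
$$
Let $n\to\infty$. By Lemma~\ref{lem:stretch}(1), applied to $h$,
$$
i(kz,z)\in D \quad\text{for all } k\in\Ga, \qquad\text{where } z:=\sqrt{i(g^+,h^-)\,i(g^-,h^-)}\;h^+ .
$$

Now set $x_n:=\la_g^{-n}g^nz$. These laminations have minimal supports, and they converge to $x:=i(z,g^-)\,g^+$ by Lemma~\ref{lem:stretch}(1). For each fixed $m$, the numbers
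$$
i(x_m,x_n)=\la_g^{-m-n}\,i(g^{m-n}z,z)
$$
lie in $D$, and as $n\to\infty$ they converge to
$$
i(x_m,x)=\la_g^{-2m}\,i(z,g^+)\,i(z,g^-)>0 .
$$
Since $D$ has no positive accumulation point, they are eventually constant. This contradicts Proposition~\ref{prop:key}. \qed

\begin{thebibliography}{CEG87}

\bibitem[Ben00]{Benoist} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. \textbf{26} (2000), 33--48.

\bibitem[Ber78]{Bers} L.~Bers, \emph{An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. \textbf{141} (1978), 73--98.

\bibitem[Bou95]{Bourdon} M.~Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\operatorname{CAT}(-1)$-espace}, Enseign. Math. \textbf{41} (1995), 63--102.

\bibitem[CEG87]{CEG} R.~D. Canary, D.~B.~A. Epstein and P.~Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. \textbf{111} (1987), 3--92.

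\bibitem[CB88]{CB} A.~J. Casson and S.~A. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[CK]{CKmeasures} I.~Choi and D.~M. Kim, \emph{Invariant measures on the space of measured laminations for subgroups of mapping class group}, preprint.

\bibitem[CK26]{CK} I.~Choi and D.~M. Kim, \emph{Non-arithmeticity of length spectra of subgroups of mapping class groups}, arXiv:2605.13064.

\bibitem[Dal99]{Dalbo99} F.~Dal'bo, \emph{Remarques sur le spectre des longueurs d'une surface et comptages}, Bol. Soc. Brasil. Mat. \textbf{30} (1999), 199--221.

\bibitem[Dal00]{Dalbo00} F.~Dal'bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier \textbf{50} (2000), 981--993.

\bibitem[DP98]{DP} F.~Dal'bo and M.~Peign\'e, \emph{Some negatively curved manifolds with cusps, mixing and counting}, J. Reine Angew. Math. \textbf{497} (1998), 141--169.

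\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[GM23]{GM} I.~Gekhtman and B.~Ma, \emph{Dynamics of subgroups of mapping class groups}, arXiv:2311.03779.

\bibitem[Kim06]{Kim} I.~Kim, \emph{Length spectrum in rank one symmetric space is not arithmetic}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3691--3696.

\bibitem[Mir04]{Mirzakhani} M.~Mirzakhani, \emph{Simple geodesics on hyperbolic surfaces and the volume of the moduli space of curves}, Ph.D. thesis, Harvard University, 2004.

\bibitem[Pap86]{Papadopoulos} A.~Papadopoulos, \emph{Geometric intersection functions and Hamiltonian flows on the space of measured foliations on a surface}, Pacific J. Math. \textbf{124} (1986), 375--402.

\bibitem[PH92]{PH} R.~C. Penner and J.~L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton University Press, 1992.

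\bibitem[Rob03]{Roblin} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. \textbf{95} (2003).

\bibitem[Thu79]{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
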